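\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\newcommand{\dfl}{\Rightarrow}
\newcommand{\tfl}{\Rrightarrow}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\begin{center}
\textbf{\LARGE From convergent diagrams to convergent words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\hrule\medskip
\noindent\emph{\textbf{Abstract --}
We show that a class of two-dimensional rewriting systems can be simulated by word rewriting systems without losing finiteness or convergence. Let $\Sigma$ be a finite confluent $3$-polygraph whose left-hand sides are staircases, and which terminates after an isomorphism between one and two wires has been adjoined. We construct one explicit finite convergent word rewriting system whose monoid contains all the endomorphism monoids of the $2$-category presented by $\Sigma$. It follows that the class of groups that embed in a group with a finite convergent presentation is closed under wreath product with $\Zb$, and that one group with such a presentation contains every countable diagram group. In the other direction, we prove that every convergent presentation of permutations, on any generators, has an indexed critical branching, and that no convergent presentation of braids on the elementary crossings is finitely indexed.}
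\medskip\hrule

\section*{Introduction}

\subsubsection*{Words and diagrams}
A $3$-polygraph rewrites planar diagrams, just as a word rewriting system rewrites words~\cite{Burroni,Lafont}. Diagrams have an advantage: two nodes lying side by side commute at no cost, however far apart they are. When diagrams are written as words, this exchange law becomes an infinite family of relations.

Guiraud and Malbos showed that the two settings really differ~\cite{GM}. A finite convergent word rewriting system has finite derivation type~\cite{SOK}, whereas a finite convergent $3$-polygraph need not. The cause is the presence of \emph{indexed} critical branchings, in which two overlapping redexes enclose an arbitrary diagram. We study two questions that this result suggests. When can a convergent $3$-polygraph be replaced by a finite convergent system on words? And can indexed branchings be removed by changing the presentation?

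\subsubsection*{The embedding problem}
The first question is a case of a problem that goes back to Bauer, see~\cite{Bauer,OK}: does every finitely generated monoid with decidable word problem embed in a monoid with a finite convergent presentation? Squier's finiteness conditions do not pass to submonoids, and every finitely presented group is now known to embed in a group of type $F_\infty$~\cite{OpenAI}. So the usual obstructions give no information here.

A basic test case is a group with infinitely many commuting subgroups, such as $\Zb\wr\Zb$. Finitely many rules must then sort commuting elements at all distances, and do so confluently.

\subsubsection*{Staircase polygraphs}
A \emph{staircase} is a chain of nodes in which the rightmost outputs of each node are the leftmost inputs of the next one. Examples are the left-hand sides of word rewriting rules, of the cancellation of a $2$-cell with its inverse, and of the rule $(xy)z\to x(yz)$.

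Given a $3$-polygraph $\Sigma$, let $\Sigma^+$ be obtained by adjoining two mutually inverse $2$-cells $u:2\dfl1$ and $v:1\dfl2$. Our main result, Theorem~\ref{Thm:Main}, is as follows.

\medskip
\noindent\emph{Let $\Sigma$ be a finite confluent $3$-polygraph whose sources are staircases, such that $\Sigma^+$ terminates. Then all the endomorphism monoids of the $2$-category presented by $\Sigma$ embed in one monoid with a finite convergent presentation on $2|\Sigma_2|+6$ letters. This monoid is a group if all the $2$-cells are invertible.}
\medskip

\noindent Here $\Sigma$ has one $0$-cell and one $1$-cell, and each of its $2$-cells has at least one input and one output. Section~\ref{Sec:Appl} gives the applications to wreath products and diagram groups.

\subsubsection*{The method}
We write a diagram as the itinerary of a pointer that walks across the wires and applies generators. Exchanging two distant nodes then means carrying a letter across a long walk, which no single rule can do. We never let the walk become long. When the pointer moves two wires away from the last node, a rule merges these wires with $u$ and leaves a compensating $v$ pending. This $v$ takes over the next part of the walk in the same way.

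The rules thus create pairs $uv$ as well as cancel them. To prove termination, we let diagrams act on the real line and label each letter by a real number. After this labelling, the rules that perform the exchanges decrease for a recursive path order.

\subsubsection*{Permutations and braids}
Lafont's convergent presentation of permutations has an indexed critical branching~\cite{Lafont}. Guiraud and Malbos asked whether braids have a convergent presentation, and named such branchings in the usual presentation as an obstacle~\cite{GM}. Theorem~\ref{Thm:Indexed} shows that no choice of rules removes them. For permutations, every convergent presentation on any generators has one. For braids, every convergent presentation on the elementary crossings, together with any generators on three or more strands, has one with infinitely many normal instances. So the finite indexation criterion of~\cite{GM} cannot apply to it.

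\subsubsection*{Earlier work}
Several ingredients are borrowed. Listing the nodes of a diagram in a canonical order is standard~\cite{GS97,DV}. The pointer and the action on the line come from the forest diagrams of Belk and Brown for Thompson's group $F$~\cite{BB}, which is the group our construction gives for the polygraph without $2$-cells. Reducing distant commutations to nearby ones by conjugation is the idea behind the usual finite presentation of $F$. It also appears in the autostackable structure of~\cite{CGHJS}, which builds on the infinite convergent system of~\cite{GS97F}. The termination proof combines the order of Dershowitz~\cite{Dershowitz} with a labelling in the manner of Zantema~\cite{Zantema}. For recent constructions of finite convergent systems by other methods, see~\cite{GL}. For another treatment of indexed branchings, see~\cite{Mimram}.

\subsubsection*{Perspectives}
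Both motivating problems remain open. We settle Bauer's problem only for the classes described above. We do not decide whether braids have a finite convergent presentation: Theorem~\ref{Thm:Indexed} says what such a presentation must contain, and that Theorem~\ref{Thm:Main} cannot be applied to it. A natural next step would be to extend Theorem~\ref{Thm:Main} to all non-indexed polygraphs.

\setcounter{tocdepth}{1}
\tableofcontents

\bigskip
\noindent We refer to~\cite{GM} for polygraphs and for the vocabulary of rewriting.

\section{Staircase $3$-polygraphs}

\subsection{Diagrams and words}

\subsubsection{Conventions}
All $3$-polygraphs have one $0$-cell and one $1$-cell, so that $1$-cells are identified with numbers of wires. A \emph{diagram} of $\Sigma$ is a $2$-cell of the free $2$-category on $\Sigma_2$. We write $\star_0$ for juxtaposition, $\star_1$ for composition from top to bottom, and $\cl\Sigma$ for the presented $2$-category. A diagram is a sequence of whiskered generators, its \emph{nodes}, up to the exchange of consecutive nodes acting on disjoint wires. A wire is \emph{bare} if it meets no node.

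Until the end of Section~\ref{Sec:Appl}, every generator $g:m_g\dfl n_g$ satisfies $m_g\geq1$ and $n_g\geq1$.

A node is \emph{terminal} if all its outputs are outputs of the diagram. These outputs are then consecutive, so terminal nodes are ordered from left to right. A terminal node can be moved to the end of the sequence, and deleting it leaves a well-defined diagram.

\subsubsection{Pointed diagrams}
A \emph{pointed diagram} is a diagram with one marked input and one marked output, considered up to the addition of bare wires on either side. To multiply two pointed diagrams, one adds bare wires until the boundaries match and the marked output of the first faces the marked input of the second, and one composes. This gives a monoid, generated by the following elements.
\begin{itemize}
\item The element $t$ is the identity on two wires, with the first input and the second output marked. Its inverse is written $T$.
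\item Each generator $g$ is pointed by its \emph{first} input and its \emph{last} output.
\end{itemize}
Thus a word moves a pointer. The letters $t$ and $T$ move it one wire to the right and to the left. The letter $g$ applies a node whose first input is under the pointer, and leaves the pointer on its last output.

If a word $x$ represents a diagram pointed by its first input and its first output, the exchange law gives
\begin{equation}\label{Eq:Exchange}
g\,t\,x \;=\; t^{m_g}\,x\,T^{m_g}\,g\,t .
\end{equation}

\subsubsection{Sorted words}
A word is \emph{sorted} if it has one of the forms
\[
t^a\qquad\text{or}\qquad t^a\,g_1\,T^{i_1}\,g_2\cdots T^{i_{k-1}}\,g_k\,t^b ,
\]
with $a,b\in\Zb$, $k\geq1$ and all $i_j\geq0$. Negative powers of $t$ stand for powers of $T$.

\subsubsection{Lemma}\label{Lem:Sorted}
\emph{Every pointed diagram is represented by exactly one sorted word. If the diagram has a node, the last generator of this word is its leftmost terminal node.}

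\begin{proof}
We prove the second assertion for every sorted word, by induction on $k$. Before $g_k$ is applied, every terminal node is $g_{k-1}$ or lies to its right. Hence each one has an output at, or to the right of, the first input of $g_k$. Those that remain terminal do not meet $g_k$, so they lie entirely to its right. Uniqueness follows by deleting the leftmost terminal node and using induction.

For existence, delete the leftmost terminal node $y$ and sort the remaining nodes. Let $x$ be the last of them. If the first input of $y$ were strictly to the right of the last output of $x$, then $x$ would be a terminal node of the whole diagram to the left of $y$. So appending $y$ gives a sorted word.
\end{proof}

\subsection{Staircases}

\subsubsection{Definition}
A \emph{staircase} is a diagram without bare wires that is described by a word
\[
h_1\,T^{i_1}\,h_2\cdots T^{i_{r-1}}\,h_r,\qquad r\geq1,\quad 0\leq i_j<\min(n_{h_j},m_{h_{j+1}}).
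\]
In other words, the last $i_j+1$ outputs of $h_j$ are the first $i_j+1$ inputs of $h_{j+1}$. This word marks the first input and the last output of the staircase.

A \emph{staircase $3$-polygraph} is one in which the source of every $3$-cell $\alpha$ is a staircase. We denote its word by $l_\alpha$. We also fix a word $r_\alpha$ for the target of $\alpha$, pointed by its first input and its last output.

\subsubsection{Lemma}\label{Lem:Factor}
\emph{In a staircase $3$-polygraph, every redex of a $3$-cell $\alpha$ in a pointed diagram appears as a factor $l_\alpha$ of the sorted word. Consequently, two reductions whose redexes have no common node commute.}

\begin{proof}
Let $x$ and $y$ be consecutive nodes of the staircase, and let $I$ be the non-empty interval of wires joining them. A node listed between $x$ and $y$ does not meet $I$, so it lies entirely on one side of $I$.

After $x$, the pointer is on the last wire of $I$, and it never moves to the right between two nodes. If the node listed after $x$ is not $y$, it therefore lies to the left of $I$ and leaves the pointer to the left of $I$. By induction, every later node up to and including $y$ has its first input to the left of $I$. This is impossible, as the first input of $y$ belongs to $I$. So $y$ follows $x$ immediately.

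Two redexes without a common node are thus disjoint factors of one word, and can be replaced in either order.
\end{proof}

\subsection{The envelope}

\subsubsection{Definition}
Let $\Sigma$ be a staircase $3$-polygraph. The $3$-polygraph $\Sigma^+$ is obtained by adding two generators $u:2\dfl1$ and $v:1\dfl2$, and two \emph{cancellations}
\[
u\star_1v\tfl1_2,\qquad v\star_1u\tfl1_1 .
\]
It is again a staircase $3$-polygraph. In words, the cancellations read
\[
uv\to t,\qquad vTu\to1 .
\]
The \emph{envelope} $M(\Sigma)$ is the monoid of pointed diagrams of $\Sigma^+$, modulo the $3$-cells of $\Sigma^+$. In it, $v$ is invertible with inverse $Tu$.

\subsubsection{Proposition}\label{Prop:Plus}
\emph{Let $\Sigma$ be a confluent staircase $3$-polygraph such that $\Sigma^+$ terminates. Then $\Sigma^+$ is convergent, and every element of $M(\Sigma)$ has exactly one irreducible pointed diagram. For every $n$, there are embeddings of monoids}
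\[
\cl\Sigma(n,n)\hookrightarrow\cl{\Sigma^+}(n,n)\hookrightarrow M(\Sigma).
\]

\begin{proof}
By Newman's lemma and Lemma~\ref{Lem:Factor}, it suffices to consider two redexes with a common node. If one of them comes from $\Sigma$, so does the other. Their union is then a factor of the sorted word in which $u$ and $v$ do not occur, and the confluence of $\Sigma$ applies. Otherwise, two distinct redexes form a factor $uvTu$ or $vTuv$, and both reductions give the same diagram. So $\Sigma^+$ is convergent.

Sources have no bare wires. Hence adding bare wires on the sides creates no reduction, and normal forms of pointed diagrams are well defined. For $n\geq1$, we point a diagram $n\dfl n$ by its first input and first output. This respects products and sends distinct irreducible diagrams to distinct irreducible pointed diagrams. An irreducible diagram of $\Sigma$ is irreducible for $\Sigma^+$. Both maps are therefore injective. For $n=0$, the two endomorphism monoids are trivial.
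\end{proof}

\subsubsection{Remark}\label{Rem:Term}
The polygraph $\Sigma^+$ terminates if every $3$-cell of $\Sigma$ lowers the number of nodes. It also terminates if $\Sigma$ terminates and all its generators have type $1\dfl1$. Indeed, a reduction sequence contains finitely many cancellations, and after the last one it rewrites finitely many words independently.

In general, the termination of $\Sigma$ is not enough. Take generators $A:3\dfl3$, $B:4\dfl4$ and $x,y:1\dfl1$, with the $3$-cells
\[
A\star_1(2\star_0x)\tfl A\star_1(y\star_02),\qquad (y\star_03)\star_1B\tfl(3\star_0x)\star_1B .
\]
Two successive reductions of the same node $x$ move it one wire to the right, so this polygraph terminates. But if $A$ and $B$ are joined through a node $v$ on the middle wire, the node $x$ circles around $v$ forever.

\section{A finite convergent presentation of the envelope}

In this section, $\Sigma$ is a finite confluent staircase $3$-polygraph such that $\Sigma^+$ terminates. The letters $g$ and $h$ range over $\Sigma_2\cup\{u,v\}$.

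\subsection{The word rewriting system}

\subsubsection{Definition}\label{Def:Rules}
The alphabet consists of $t$, $T$ and, for each $g$, two letters $g$ and $\hat g$. The letter $\hat g$ represents the product $gt$. For $\epsilon\in\{0,1\}$, we write $g^{[\epsilon]}$ for $g$ if $\epsilon=0$ and for $\hat g$ if $\epsilon=1$. Likewise, $l_\alpha^{[\epsilon]}$ is the word $l_\alpha$ with its last letter $h$ replaced by $h^{[\epsilon]}$.

The system $R(\Sigma)$ has three finite families of rules.
\begin{itemize}
\item[(A)] $tT\to1$, \quad $Tt\to1$, \quad $gt\to\hat g$, \quad $\hat gT\to g$.
\item[(B)] $\hat g\,y\;\to\;t^{m_g}\,x\,T^{m_g}\,\hat g\,z$, for every $g$ and every row of the following table, in which $h\neq v$ and $\epsilon\in\{0,1\}$:
\[
\begin{array}{c|c|c|c}
 & y & x & z\\ \hline
\text{(B1)} & h^{[\epsilon]} & h\,T^{n_h-1} & t^{n_h-1+\epsilon}\\
\text{(B2)} & t & u & v\\
\text{(B3)} & v\,T & v\,T & 1\\
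\text{(B4)} & v\,h^{[\epsilon]} & v\,h\,T^{n_h}\,u & v\,t^{n_h-1+\epsilon}\\
\text{(B5)} & v\,v^{[\epsilon]} & v\,v\,T^{2}\,u & \hat v\,t^{\epsilon}
\end{array}
\]
\item[(C)] $l_\alpha^{[\epsilon]}\to r_\alpha\,t^\epsilon$, for every $3$-cell $\alpha$ of $\Sigma^+$ and $\epsilon\in\{0,1\}$.
\end{itemize}
The words $\hat gv$ and $\hat g\hat v$ are deliberately not left-hand sides: they hold the pending nodes $v$. We call a rule \emph{proper} if it is a rule (C) for a $3$-cell of $\Sigma$, and \emph{structural} otherwise.

\subsubsection{Lemma}\label{Lem:Sound}
\emph{The two sides of a structural rule represent the same pointed diagram modulo the cancellations. Every rule of $R(\Sigma)$ holds in $M(\Sigma)$.}

\begin{proof}
This is clear for (A) and (C). In each row of (B), the relation $uv=t$ gives $y=xz$, and $x$ represents a diagram pointed by its first input and first output. We conclude by~\eqref{Eq:Exchange}.
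\end{proof}

\subsection{Termination}

\subsubsection{Charts and levels}
We associate increasing homeomorphisms of $\Rb$ to the letters. We put $\theta_t(s)=s+1$ and $\theta_T(s)=s-1$. The map $\theta_g$ sends $[1-n_g,1]$ affinely onto $[0,m_g]$ and has slope $1$ elsewhere. We set $\theta_{\hat g}=\theta_g\circ\theta_t$ and $\theta_{ww'}=\theta_w\circ\theta_{w'}$.

One has $\theta_{uv}=\theta_t$ and $\theta_{vTu}=\mathrm{id}$. Moreover, in each row of (B), the map $\theta_x$ is the identity on $(-\infty,0]$, while $\theta_{\hat g}(s)=s+m_g$ for $s\geq0$. It follows that the two sides of~\eqref{Eq:Exchange} have the same map. Hence so do the two sides of every structural rule.

The \emph{chart} at a position of a word is the map $c=\theta_p$, where $p$ is the prefix ending there. One should view $[c(i),c(i+1)]$ as the wire lying $i$ steps to the right of the pointer. If $c$ is the chart just before an occurrence of a letter, the \emph{level} of this occurrence is
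\[
\begin{cases}
c(1) &\text{for } t,\\
c(1/2) &\text{for } v \text{ and } \hat v,\\
c(0) &\text{for all the other letters.}
\end{cases}
\]
So the level of $t$ or $T$ is the point crossed by the pointer. The level of $v$ is the point where it splits its wire. The level of any other node is its left end. A structural rule does not change the levels outside the rewritten factor.

\subsubsection{Lemma}\label{Lem:Levels}
\emph{In a sequence of structural reductions, all the levels belong to a subset of $\Rb$ that is bounded above and has finitely many points in each bounded interval.}

\begin{proof}
For a word $w$, let $E(w)$ be the union of the sets $c(\Zb)$, and let $\mu(w)$ be the largest of the numbers $c(1)$, where $c$ ranges over the charts of $w$. The set $E(w)$ has finitely many points in each bounded interval. Every level in $w$ belongs to $E(w)$ and is at most $\mu(w)$. It suffices to see that a structural rule increases neither $E$ nor $\mu$.

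This is clear for (A) and for the cancellations. A rule (B) can be performed in two stages, once the hats have been expanded. The first stage replaces $y$ by $xz$. It inserts pointer moves and possibly a factor $uv$. The node $u$ merges two existing wires and $v$ restores them, so no endpoint is created. The second stage moves $x$ in front of $g$. Let $c$ be the chart before $g$. In the new charts, the endpoints up to $c(m_g)$ are those of $c$, and the other ones occurred while reading $x$. In both stages, the pointer goes no further to the right than it did while reading $\hat gy$.
\end{proof}

\subsubsection{The recursive path order}
Let $>$ be a well-order on an alphabet. View words as terms built from unary symbols, with the first letter outermost. The recursive path order $\succ$ of~\cite{Dershowitz} is well founded and compatible with concatenation on both sides. It has the following properties, where $a$ is a letter and every letter of the word $w$ is smaller than $a$:
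\begin{itemize}
\item[(i)] deleting letters from a word makes it smaller;
\item[(ii)] $a\succ w$;
\item[(iii)] if $y\succ z$, then $ay\succ waz$.
\end{itemize}

\subsubsection{Proposition}\label{Prop:Struct}
\emph{The structural rules terminate.}

\begin{proof}
Consider a sequence of structural reductions. We erase the hats and label every letter with its level. We order labelled letters by declaring that \emph{the letter of lower level is the greater one}. At equal levels, we use a fixed total order in which $t>v$. By Lemma~\ref{Lem:Levels}, this is a well-order on the labelled letters that occur. Let us check that every step decreases the labelled word.

The rules (A) delete letters. In $uv^{[\epsilon]}\to t^{1+\epsilon}$ and in $vTu^{[\epsilon]}\to t^\epsilon$, the first letter of the left-hand side has a lower level than every letter of the right-hand side. So (i) and (ii) apply.

Consider a rule (B), and let $c$ be the chart before $\hat g$. The letter $\hat g$ has the same level on both sides, namely $c(0)$ or $c(1/2)$. All the letters of $t^{m_g}xT^{m_g}$ have level at least $c(1)$. By (iii), it remains to check that $y\succ z$.
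\begin{itemize}
\item[(B1)] The levels of the letters of $z$ are right ends of outputs of $h$. They exceed the left end of $h$, so (ii) applies.
\item[(B2)] The letter $t$ crosses the point $c(m_g+1)$. The node $u$ merges the two wires that meet at this point, and $v$ separates them there again. So $t$ and $v$ have the same level, and $t>v$.
\item[(B3)] The word $z$ is empty.
\item[(B4)] The letter $v$ has level $c(m_g+1/2)$ in $y$. It has the same level in $z$, since $u$ merges the two wires that meet at this point. The remaining letters are compared as in (B1).
\item[(B5)] The first letters of $y$ and $z$ have the same level, as in (B4). If $\epsilon=1$, the letter $t$ of $z$ has level $c(m_g+1)$, which exceeds the level $c(m_g+3/4)$ of the second letter of $y$. If $\epsilon=0$, that second letter is deleted.
\end{itemize}
Since $\succ$ is well founded, the sequence is finite.
\end{proof}

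\subsubsection{Proposition}\label{Prop:Term}
\emph{The system $R(\Sigma)$ terminates.}

\begin{proof}
The two cancellations alone are convergent, by Proposition~\ref{Prop:Plus} applied to the generators of $\Sigma$ with no $3$-cell. For a word $w$, let $D(w)$ be the normal form of its pointed diagram for the cancellations. By Lemma~\ref{Lem:Sound}, structural rules do not change $D(w)$.

A proper step $w\to w'$ applies a $3$-cell of $\Sigma$ to the diagram of $w$. Its redex contains neither $u$ nor $v$. By Lemma~\ref{Lem:Factor}, it commutes with each of the cancellations that lead to $D(w)$. Hence $D(w)$ reduces to $D(w')$ in $\Sigma^+$, in at least one step.

As $\Sigma^+$ terminates, a reduction sequence of $R(\Sigma)$ contains finitely many proper steps. It is then finite by Proposition~\ref{Prop:Struct}.
\end{proof}

\subsection{Normal forms}

\subsubsection{Notation}
For $b\leq0$, we put $q_b=T^{-b}$. For $b>0$, we let $q_b$ be the prefix of length $b$ of $tvtvtv\cdots$. Every $q_b$ is invertible in $M(\Sigma)$.

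Let $e$ be an element of $M(\Sigma)$ whose irreducible diagram has a node. Its \emph{offset} $\beta(e)$ is the exponent of the final power of $t$ in the sorted word of this diagram. By Lemma~\ref{Lem:Sorted}, it is the signed distance from the last output of the leftmost terminal node to the marked output.

\subsubsection{Lemma}\label{Lem:Shape}
\emph{An irreducible word of $R(\Sigma)$ is either $t^a$ with $a\in\Zb$, or becomes $p\,q_b$ when its hats are expanded. Here $b\in\Zb$, and $p$ is a sorted word that ends with a generator and has an irreducible diagram. The pair $(p,b)$ determines the word.}

\begin{proof}
By (A), the letters $t$ and $T$ are never adjacent, and a generator without a hat is never followed by $t$. By (A), (B1) and (B2), a letter $\hat g$ is either last or followed by $v$ or $\hat v$. By (A), (B3), (B4) and (B5), nothing follows a factor $\hat gv$.

So an irreducible word containing a generator has the form
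\[
t^a\,g_1\,T^{i_1}\cdots g_{k-1}\,T^{i_{k-1}}\,X ,
\]
where $X$ is $g_kT^j$, or $\hat g_k\hat v^j$, or $\hat g_k\hat v^jv$, with $j\geq0$. These three cases give $g_kq_b$ with $b=-j$, $b=2j+1$ and $b=2j+2$, respectively. The sorted word $p=t^ag_1T^{i_1}\cdots g_k$ has no factor $l_\alpha$, because of the rules (C). By Lemma~\ref{Lem:Factor}, its diagram is irreducible.
\end{proof}

\subsubsection{Lemma}\label{Lem:Offset}
\emph{With $p$ as above, the irreducible diagram of $p\,q_b$ has a node, and $\beta(p\,q_b)=b$.}

\begin{proof}
We have $\beta(p)=0$ and $\beta(et^{\pm1})=\beta(e)\pm1$. So it suffices to prove that $\beta(e)\geq1$ implies that $\beta(ev)$ is defined and equal to $\beta(e)+1$.

Let $x$ be the leftmost terminal node of the irreducible diagram of $e$. We attach a node $v$ to an output strictly to the right of $x$. A new redex must contain this node, so it can only be $u\star_1v$.

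If there is no new redex, then $x$ is still the leftmost terminal node. Otherwise, the cancellation deletes a terminal node $u\neq x$ from the diagram of $e$, and the result is irreducible. A node that becomes terminal has an output among the former inputs of $u$, so it lies to the right of $x$. Again $x$ is the leftmost terminal node.

In both cases, the marked output has been replaced by two wires, of which the second is marked. So the offset increases by one.
\end{proof}

\subsubsection{Theorem}\label{Thm:Main}
\emph{Let $\Sigma$ be a finite confluent staircase $3$-polygraph such that $\Sigma^+$ terminates. Then $R(\Sigma)$ is a finite convergent presentation of $M(\Sigma)$ on $2|\Sigma_2|+6$ letters. The monoid $M(\Sigma)$ contains $\cl\Sigma(n,n)$ and $\cl{\Sigma^+}(n,n)$ for every $n$. It is a group if all the $2$-cells of $\cl\Sigma$ are invertible.}

\begin{proof}
The letters generate $M(\Sigma)$, the rules hold in it, and the system terminates. It remains to show that two irreducible words with the same value are equal.

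The elements $t^a$ are pairwise distinct. By Lemma~\ref{Lem:Offset}, they differ from the values of the other irreducible words. Suppose now that $p\,q_b=p'\,q_{b'}$ in $M(\Sigma)$. Lemma~\ref{Lem:Offset} gives $b=b'$. Since $q_b$ is invertible, $p=p'$ in $M(\Sigma)$. Both diagrams are irreducible, so they are equal by Proposition~\ref{Prop:Plus}. Both words are sorted, so they are equal by Lemma~\ref{Lem:Sorted}. By Lemma~\ref{Lem:Shape}, the two irreducible words coincide.

The embeddings are those of Proposition~\ref{Prop:Plus}. If the $2$-cells of $\cl\Sigma$ are invertible, then so are all the generators of $M(\Sigma)$.
\end{proof}

\section{Applications to the embedding problem}\label{Sec:Appl}

\subsection{Wreath products}

\subsubsection{Theorem}\label{Thm:Wreath}
\emph{If a monoid $K$ embeds in a monoid with a finite convergent presentation, then so does the restricted wreath product $K\wr\Zb$. The same holds with groups in place of monoids.}

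\begin{proof}
We may assume that $K$ itself has a finite convergent presentation. View its letters as $2$-cells $1\dfl1$ and its rules as $3$-cells. This gives a finite confluent staircase $3$-polygraph $\Sigma$, and $\Sigma^+$ terminates by Remark~\ref{Rem:Term}. So Theorem~\ref{Thm:Main} applies.

Consider the submonoid of $M(\Sigma)$ generated by $K$, $t$ and $T$. Its irreducible pointed diagrams consist of one normal form of $K$ on each wire, almost all of them empty, together with a displacement of the pointer. They multiply as the elements of $K\wr\Zb$ do.
\end{proof}

\subsubsection{Example}
Every iterated wreath product $(\cdots(K\wr\Zb)\wr\cdots)\wr\Zb$, where $K$ is a finite group or a finitely generated free or abelian group, is a subgroup of a group with a finite convergent presentation.

\subsection{Diagram groups}

\subsubsection{Theorem}
\emph{There is a group with a finite convergent presentation on ten letters that contains every countable diagram group.}

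\begin{proof}
Let $\Sigma$ have two generators $a,\bar a:1\dfl1$, with the $3$-cells $a\star_1\bar a\tfl1_1$ and $\bar a\star_1a\tfl1_1$. By Theorem~\ref{Thm:Main}, the group $M(\Sigma)$ has a finite convergent presentation on ten letters, and it contains $\cl{\Sigma^+}(1,1)$. The latter is, by definition, the diagram group with base $x$ of the directed $2$-complex $\langle x\mid x^2=x,\ x=x\rangle$. Guba and Sapir proved that this diagram group contains a copy of every countable diagram group~\cite{GS06}.
\end{proof}

\section{The case of permutations and braids}

In this section, $\Sigma$ is a convergent $3$-polygraph, finite or not, that presents the $2$-category of permutations or that of braids. We denote the elementary crossing by $\sigma$.

\subsection{Indexed branchings on three wires}

\subsubsection{Diagrams on three wires}
Every generator of $\Sigma$ has type $n\dfl n$. By termination, identities are normal forms. A generator with $n\leq1$ represents an identity, so it is reducible and occurs in no normal form.

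On three wires, any two nodes with $n\geq2$ share the middle wire. The diagrams built from such nodes therefore form a free monoid. Its letters are the \emph{left letters} $s\star_01$ and the \emph{right letters} $1\star_0s$, where $s$ is a generator on two wires, and the generators on three wires. A factor of a normal word is normal.

\subsubsection{Indexed overlaps}\label{Def:Overlap}
Suppose that $\Sigma$ has $3$-cells on three wires with sources
\[
f\star_1(s\star_01)\qquad\text{and}\qquad(s\star_01)\star_1f',
\]
where $s$ is a generator on two wires. Let $k$ be any non-empty composite of generators on two wires. Both $3$-cells apply to
\[
(f\star_01)\star_1(s\star_0k)\star_1(f'\star_01).
\]
The two redexes share the node $s$, and $k$ lies between them on the third wire, so the branching is critical. These branchings are instances of one \emph{right-indexed} critical branching in the sense of~\cite{GM}. An instance is \emph{normal} when $k$ is a normal form. \emph{Left-indexed} branchings are their mirror images. A polygraph is \emph{finitely indexed} when each indexed critical branching has finitely many normal instances.

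\subsection{Indexed branchings cannot be avoided}

\subsubsection{Theorem}\label{Thm:Indexed}
\begin{em}
\begin{enumerate}
\item Every convergent presentation of permutations has an indexed critical branching, and hence infinitely many critical branchings.
\item Let $\Sigma$ be a convergent presentation of braids whose generators on two wires are $\sigma$ and $\sigma^{-1}$, the other generators being arbitrary. Then $\Sigma$ is not finitely indexed.
\item Neither $2$-category has a convergent staircase presentation, on any generators.
\end{enumerate}
\end{em}

\begin{proof}
We first describe the normal forms on two wires. For permutations, the normal form of $\sigma$ is a single generator, which we also call $\sigma$. Indeed, its first letter is normal, so it does not represent the identity, and it therefore represents $\sigma$. In case~2, a normal word contains neither $\sigma\sigma^{-1}$ nor $\sigma^{-1}\sigma$, so the words $\sigma^j$ are all normal.

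Put $a=\sigma\star_01$ and $b=1\star_0\sigma$. Call a letter \emph{final} if it ends the source of some $3$-cell on three wires, and \emph{initial} if it begins one. If $a$ or $b$ is both final and initial, then~\ref{Def:Overlap}, with $k=\sigma^j$, proves 1 and~2. We suppose that neither is, and derive a contradiction.

We use the following observation and its three symmetric versions. Assume that $a$ is not final, and let $w$ be a normal word that does not end with a left letter. Then $wa^j$ is normal whenever $j\geq0$ and $\sigma^j$ is normal. Indeed, a redex would have to end with one of the added letters. Its source cannot have three wires, as $a$ is not final. It cannot have two wires, as it would then be a factor of $\sigma^j$.

If neither $a$ nor $b$ is final, the observation shows that $aba$ and $bab$ are both normal. This contradicts the relation $aba=bab$. The same argument applies if neither is initial.

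Up to a reflection, the remaining case is that $a$ is not final and $b$ is not initial. The relation $(ab)a=b(ab)$ gives an equality of cosets
\[
C=ab\langle a\rangle=\langle b\rangle ab .
\]
Take the normal form of an element of $C$. Deleting its trailing left letters gives a normal word $w$ in $C$. Deleting its leading right letters instead gives a normal word $w'$ in $C$.

For permutations, the two normal forms in $C$ are $w$ and $wa$, and they are also $w'$ and $bw'$. Comparing lengths gives $w=w'$ and $wa=bw$ as words. This is impossible, as the two sides have different numbers of letters $a$.

For braids, there is an integer $d$ such that $wa^j$ and $b^{j+d}w'$ represent the same braid for all $j$. For large $j$, both words are normal, so they are equal. But the number of letters $a$ is unbounded in the first word and constant in the second. This proves 1 and~2.

For~3, note that the first node of a staircase meets its leftmost wire and the last node meets its rightmost wire. So no left letter is final and no right letter is initial. For permutations, this is the case just excluded. For braids on arbitrary generators, define $w$ and $w'$ as above. The argument of the observation shows that the normal forms in $C$ are the words $w(h\star_01)$, and also the words $(1\star_0h')w'$, where $h$ and $h'$ range over the normal forms on two wires. Hence each $h\star_01$ is a suffix of $w'$. This is impossible, as there are infinitely many $h$.
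\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Bauer} G.~Bauer, \emph{$n$-level rewriting systems}, Theoret. Comput. Sci. \textbf{40} (1985), 85--99.

\bibitem{BB} J.~Belk and K.~S.~Brown, \emph{Forest diagrams for elements of Thompson's group $F$}, Internat. J. Algebra Comput. \textbf{15} (2005), 815--850.

\bibitem{Burroni} A.~Burroni, \emph{Higher-dimensional word problems with applications to equational logic}, Theoret. Comput. Sci. \textbf{115} (1993), 43--62.

\bibitem{CGHJS} N.~Corwin, G.~Golan, S.~Hermiller, A.~Johnson and Z.~\v{S}uni\'c, \emph{Autostackability of Thompson's group $F$}, J. Algebra \textbf{545} (2020), 111--134.

\bibitem{DV} A.~Delpeuch and J.~Vicary, \emph{Normalization for planar string diagrams and a quadratic equivalence algorithm}, arXiv:1804.07832.

\bibitem{Dershowitz} N.~Dershowitz, \emph{Orderings for term-rewriting systems}, Theoret. Comput. Sci. \textbf{17} (1982), 279--301.

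\bibitem{GL} R.~D.~Gray and M.~Linton, \emph{Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups}, arXiv:2607.07496.

\bibitem{GS97} V.~Guba and M.~Sapir, \emph{Diagram groups}, Mem. Amer. Math. Soc. \textbf{130} (1997), no.~620.

\bibitem{GS97F} V.~Guba and M.~Sapir, \emph{The Dehn function and a regular set of normal forms for R.~Thompson's group $F$}, J. Austral. Math. Soc. Ser. A \textbf{62} (1997), 315--328.

\bibitem{GS06} V.~Guba and M.~Sapir, \emph{Diagram groups and directed $2$-complexes: homotopy and homology}, J. Pure Appl. Algebra \textbf{205} (2006), 1--47.

\bibitem{GM} Y.~Guiraud and P.~Malbos, \emph{Higher-dimensional categories with finite derivation type}, Theory Appl. Categ. \textbf{22} (2009), 420--478; arXiv:0810.1442.

\bibitem{Lafont} Y.~Lafont, \emph{Towards an algebraic theory of Boolean circuits}, J. Pure Appl. Algebra \textbf{184} (2003), 257--310.

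\bibitem{Mimram} S.~Mimram, \emph{Towards $3$-dimensional rewriting theory}, Log. Methods Comput. Sci. \textbf{10} (2014), no.~2:1.

\bibitem{OpenAI} OpenAI, \emph{A universal group of type $F_\infty$}, preprint, 2026, github.com/openai/math.

\bibitem{OK} F.~Otto and Y.~Kobayashi, \emph{Properties of monoids that are presented by finite convergent string-rewriting systems: a survey}, in Advances in Algorithms, Languages, and Complexity, Kluwer, 1997.

\bibitem{SOK} C.~Squier, F.~Otto and Y.~Kobayashi, \emph{A finiteness condition for rewriting systems}, Theoret. Comput. Sci. \textbf{131} (1994), 271--294.

\bibitem{Zantema} H.~Zantema, \emph{Termination of term rewriting by semantic labelling}, Fund. Inform. \textbf{24} (1995), 89--105.

\end{thebibliography}
\end{small}

\end{document}
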